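# A short proof that Alexander subgroups of two-bridge links are residually torsion-free nilpotent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johnson proved that the Alexander subgroup of an oriented two-bridge link is residually torsion-free nilpotent whenever the coefficients of the Alexander polynomial are relatively prime. We give a short, elementary proof. A plat diagram yields a presentation of the subgroup in which each relation adjoins a root. A reflection symmetry shows that these are roots of homologically primitive elements. A direct computation then embeds the subgroup in a group of power series.

## 1. Introduction

Let $L\subset S^3$ be an oriented link with group $G$, and let $\varphi\colon G\to\mathbb Z$ send every oriented meridian to $1$. The *Alexander subgroup* is $Y=\ker\varphi$. Its abelianization $Y^{\rm ab}$ is a $\mathbb Z[t^{\pm1}]$-module. Up to a unit, the Alexander polynomial $\Delta_L$ is the determinant of any square presentation matrix of this module. A group is *residually torsion-free nilpotent* if every nontrivial element survives in some torsion-free nilpotent quotient.

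**Theorem** (Johnson [6, Theorem 1.1]). *Let $L$ be an oriented two-bridge link such that the coefficients of $\Delta_L$ have greatest common divisor $1$. Then $Y$ is residually torsion-free nilpotent.*

For a knot, $\Delta_L(1)=\pm1$ and $Y=[G,G]$. So the theorem covers the commutator subgroups of all two-bridge knot groups.

### Previous work

The conclusion was known for fibred knots, for twist knots (Mayland [9]), and for pseudo-alternating links whose Alexander polynomial has prime-power leading coefficient (Mayland–Murasugi [11]). Chiswell, Glass and Wilson [4] treated a related class of one-relator groups. Mayland [10] proposed handling all two-bridge knots by building $Y$ from a free group by adjoining roots, and then applying Baumslag's theory of parafree groups [1, 2].

Johnson carried out this plan, and his is the only complete proof I know of. It has three parts:

1. An induction on "cycle graphs" finds nested powers in Schubert's relator [6, §§5–6].
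2. An analysis of minors, using a symmetry carried through that induction, shows that the elements whose roots are adjoined are homologically primitive [6, §4.4].
3. Baumslag's theorems on root adjunction, on two-generator subgroups and on ascending unions of parafree groups finish the proof.

### What is new

We keep Mayland's idea of adjoining roots and replace each of the three parts by a short argument.

1. We read a presentation of $Y$ off a plat diagram (Lemma 1). The roots are visible in it, so no cycle graphs are needed. A recursion of the same shape was found by Mulazzani and Vesnin [12, §5] for finite cyclic branched covers of two-bridge knots. Its use for this problem appears to be new.
2. We prove primitivity by reflecting a linear relation (Lemma 2). No minors are computed.
3. We show directly that the Magnus embedding stays injective when such a root is adjoined (Lemma 3). This is a power-series form of Baumslag's root theorem [1]. Because all the groups embed in one fixed group, the passage to the limit is immediate. Extending the Magnus map by binomial series is an idea going back to Baumslag. Jaikin-Zapirain [5] has far more general results on adjoining roots, which we do not use.

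A reader who grants Baumslag's theorems, as [6] does, needs only Sections 2 and 3. Section 4 removes that dependence too.

The only outside inputs are textbook facts: the plat form of two-bridge links, Wirtinger and Reidemeister–Schreier presentations, generators of the pure 3-braid group, and basic properties of nilpotent groups and of the Magnus embedding. Each is stated or applied explicitly below.

## 2. A presentation of $Y$

**Lemma 1.** *Let $L$ be an oriented two-bridge link with $\Delta_L\ne0$. There are $n\ge0$ and nonzero integers $k_1,\dots,k_n$ such that $Y$ has generators*
$$x_{i,j}\qquad(1\le i\le n,\ \ j\in\mathbb Z,\ \ i+j\text{ even})$$
*and defining relations*
$$R_{i,j}:\qquad x_{i,j+1}^{k_i}\,x_{i-1,j}=x_{i+1,j}\,x_{i,j-1}^{k_i}\qquad(1\le i\le n,\ \ j\in\mathbb Z,\ \ i+j\text{ odd}),$$
*where $x_{0,j}=x_{n+1,j}=1$. Conjugation by an element $t$ generating $G/Y$ sends $x_{i,j}$ to $x_{i,j+2}$.*

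Picture the generators on the black squares of an infinite chessboard with $n$ rows. Each white square carries one relation among its neighbours.

*Proof.* Every two-bridge link is the plat closure of a 4-braid $\beta$ that is a word in $\sigma_1,\sigma_2$ only [3, Chapter 12]. At the top and at the bottom, caps join positions $1,2$ and positions $3,4$.

**The Wirtinger relations.** At each level of the braid, let $a,b,c,d$ be the meridians of the four strands from left to right, taken as if all strands pointed down. Passing a crossing changes them by
$$\sigma_1:(a,b,c)\mapsto(aba^{-1},a,c),\qquad \sigma_2:(a,b,c)\mapsto(a,bcb^{-1},b).$$
We use the free basis $t=abc$, $u=ab$, $v=bc$ in place of $a,b,c$. The elements $t$ and $d$ are the same at every level.

At each end the caps impose $ab=cd=1$, or equivalently $u=1$ and $d=t^{-1}$. So $G$ is generated by the values of $t,u,v$ at the top, subject to two relations: $u=1$ at the top, and $u=1$ at the bottom.

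Put $\delta=\sigma_1\sigma_2\sigma_1$. The crossing rules give
$$
\begin{aligned}
\sigma_1^{2k}&:(u,v)\mapsto(u,\ u^k\,v\,t^{-1}u^{-k}t),\\
\sigma_2^{2k}&:(u,v)\mapsto(t\,v^kt^{-1}\,u\,v^{-k},\ v),\\
\delta&:(u,v)\mapsto(tvt^{-1},\ u).
\end{aligned}\tag{1}
$$

**Making the exponents even.** Reversing all orientations does not change $Y$, so assume that the fourth strand points up. Then the third points down at both ends. Inserting $\sigma_1$ at either end of $\beta$ is a Reidemeister I move. We may therefore assume that, at both ends, the first three strands point down, up, down. Then $\varphi(t)=1$, and $\varphi(u)=\varphi(v)=0$ at the top.

The permutation of $\beta$ now fixes position $2$, so either $\beta$ or $\beta\delta^{-1}$ is a pure 3-braid. The pure 3-braid group is generated by $\sigma_1^2$, $\sigma_2^2$ and the central element $\delta^2$. Hence $\beta=w\delta^e$, where $w$ is an alternating product of nonzero powers of $\sigma_1^2$ and $\sigma_2^2$. By (1), the bottom relation kills one of the two coordinates $u,v$ at the end of $w$.

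An initial power of $\sigma_1^2$ in $w$ has no effect, since $u=1$ at the top, so we delete it. We also delete the last power in $w$ if it is of the type that leaves the killed coordinate unchanged. This leaves
$$w=\sigma_2^{2k_1}\sigma_1^{2k_2}\sigma_2^{2k_3}\cdots$$
with $n\ge0$ factors and all $k_i\ne0$.

If $n=0$, there are two possibilities. Either $G=\langle t\rangle$ and the lemma is trivial, or $G$ is free on $t,v$ and $\Delta_L=0$, which is excluded. So assume $n\ge1$.

**Reading off the presentation.** Let $x_0,x_1$ be the values of $u,v$ at the top, and let $x_{i+1}$ be the new coordinate produced by the $i$th factor of $w$. By (1), $G$ is generated by $t,x_0,\dots,x_{n+1}$, with relations $x_0=x_{n+1}=1$ and, for $1\le i\le n$,
$$
x_{i+1}=\begin{cases}(t\,x_i^{k_i}t^{-1})\,x_{i-1}\,x_i^{-k_i}&i\text{ odd},\\[2pt]
x_i^{k_i}\,x_{i-1}\,(t^{-1}x_i^{-k_i}t)&i\text{ even}.\end{cases}
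$$
All the $x_i$ lie in $Y$. For $i+j$ even, put $x_{i,j}=t^{\lceil j/2\rceil}x_i\,t^{-\lceil j/2\rceil}$. The displayed relations become $R_{i,0}$ for odd $i$ and $R_{i,-1}$ for even $i$. By Reidemeister–Schreier, $Y$ is presented by the conjugates of these generators and relations under all powers of $t$. ∎

For example, take $(k_1,k_2)=(-2,2)$ and put $S_m=x_{1,2m+1}^{-1}$. Eliminating the $x_{2,j}$ turns $R_{2,1}$ into the relator $(S_1^2S_0^{-2})^2S_0^{-1}(S_{-1}^2S_0^{-2})^2$. This is the relator of the knot $L(17/13)$ in [6, §3].

## 3. The group $Y$ is built from roots of primitive elements

If $H^{\rm ab}\cong\mathbb Z^n$, call $h\in H$ *primitive* if its class belongs to a basis of $H^{\rm ab}$. For such an $h$ and any $k\ne0$, the group $\langle H,x\mid x^k=h\rangle$ again has abelianization $\mathbb Z^n$, and $x$ is primitive in it: replace $h$ by $x$ in the basis.

**Lemma 2.** *Under the hypothesis of the Theorem, $Y$ is the direct limit of a sequence $H_0\to H_1\to\cdots$ in which $H_0$ is free of rank $n$, every $H_m^{\rm ab}$ is isomorphic to $\mathbb Z^n$, and every step has the form*
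$$H_{m+1}=\langle H_m,x\mid x^k=h\rangle\qquad\text{with $k\ne0$ and $h\in H_m$ primitive.}$$

*Proof.* Call $j$ the *column* of $x_{i,j}$ and of $R_{i,j}$. Let $H_0$ be free on the $n$ generators in columns $0$ and $1$. Add the other generators one at a time, taking the columns in the order $2,-1,3,-2,\dots$. Together with $x_{i,c}$, add one relation:
$$
\begin{aligned}
R_{i,c-1}:&\quad x_{i,c}^{k_i}=x_{i+1,c-1}\,x_{i,c-2}^{k_i}\,x_{i-1,c-1}^{-1}&&\text{if }c\ge2,\\
R_{i,c+1}:&\quad x_{i,c}^{k_i}=x_{i+1,c+1}^{-1}\,x_{i,c+2}^{k_i}\,x_{i-1,c+1}&&\text{if }c\le-1.
\end{aligned}
$$
The right-hand side $h$ involves only earlier generators. Every relation is used exactly once, so the direct limit is $Y$.

By induction we may assume that $H_m^{\rm ab}\cong\mathbb Z^n$. It then suffices to show that, for every prime $p$, the next element $h$ is nonzero in $H_m^{\rm ab}\otimes\mathbb F_p$.

Let $V$ be the $\mathbb F_p$-vector space whose basis is the set of all generators $x_{l,j}$. In $V$, the relation $R_{l,j}$ gives the vector
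$$r_{l,j}=k_l(x_{l,j+1}-x_{l,j-1})+x_{l-1,j}-x_{l+1,j}.$$
*These vectors are linearly independent.* Indeed, abelianizing Lemma 1 gives an $n\times n$ presentation matrix of $Y^{\rm ab}$ over $\mathbb Z[t^{\pm1}]$. Its determinant $\Delta_L$ is nonzero modulo $p$, so its rows are independent over $\mathbb F_p[t^{\pm1}]$. The $r_{l,j}$ are exactly these rows multiplied by the powers of $t$.

Suppose that $h$ vanishes in $H_m^{\rm ab}\otimes\mathbb F_p$ at the step that adds $x_{i,c}$. Then $h$, read in $V$, is a combination of the earlier relation vectors. The new relation vector is $\pm(k_ix_{i,c}-h)$. Hence $k_ix_{i,c}$ is a *nontrivial* combination of vectors $r_{l,j}$ that all lie strictly on one side of column $c$.

Now reflect in column $c$. The linear map
$$x_{l,j}\mapsto(-1)^l\,x_{l,2c-j}$$
sends $x_{i,c}$ to $\pm x_{i,c}$, and sends $r_{l,j}$ to $(-1)^{l+1}r_{l,2c-j}$. So $k_ix_{i,c}$ is also a combination of vectors $r_{l,j}$ lying strictly on the other side of column $c$. This contradicts linear independence. ∎

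## 4. Adjoining roots inside a power series ring

Let $A=\mathbb Q\langle\langle X_1,\dots,X_n\rangle\rangle$ be the ring of power series in noncommuting variables. Let $\mathfrak m$ be the ideal of series with zero constant term, and let $U$ be the group $1+\mathfrak m$. We use four standard facts.

- The subgroups $1+\mathfrak m^d$ form a central series of $U$ with trivial intersection and torsion-free factors $\mathfrak m^d/\mathfrak m^{d+1}$. So every subgroup of $U$ is residually torsion-free nilpotent.
- The ring $A$ has no zero divisors, and the binomial series defines $h^\alpha\in U$ for $h\in U$ and $\alpha\in\mathbb Q$.
- If the linear parts of $Z_1,\dots,Z_n\in\mathfrak m$ form a basis of $\mathfrak m/\mathfrak m^2$, then every element of $A$ is uniquely a power series in the $Z_i$ (solve degree by degree). We call such $Z_i$ *coordinates*.
- The elements $1+X_1,\dots,1+X_n$ freely generate a free subgroup $F$ of $U$ (Magnus [7]; see [8, §5.5]).

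**Lemma 3.** *Suppose that $F\le H\le U$, that $H^{\rm ab}\cong\mathbb Z^n$, that $h\in H$ is primitive, and that $k\ne0$. Then the homomorphism*
$$\mu\colon K=\langle H,x\mid x^k=h\rangle\to U$$
*that is the identity on $H$ and sends $x$ to $h^{1/k}$ is injective.*

*Proof.* The case $k=\pm1$ is trivial. An adjoined root of a primitive element is again primitive, so we can treat the prime factors of $k$ one at a time. Thus assume that $k=p$ is prime.

**Step 1: integer coefficients.** Choose $g_1=h,g_2,\dots,g_n\in H$ representing a basis of $H^{\rm ab}$, and put $Z_i=g_i-1$. Taking linear parts is a homomorphism $H\to\mathfrak m/\mathfrak m^2$, and its image spans because $F\le H$. So the $Z_i$ are coordinates.

A set that generates a nilpotent group modulo its commutator subgroup generates the whole group. Apply this to the image of $H$ in $U/(1+\mathfrak m^d)$. It shows that, for every $d$, each element of $H$ agrees modulo $\mathfrak m^d$ with a word in the $g_i^{\pm1}$. Hence
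$$H\subset\mathbb Z\langle\langle Z_1,\dots,Z_n\rangle\rangle.$$

Let $\pi\colon A\to\mathbb Q[[Z_1]]$ set $Z_2,\dots,Z_n$ equal to zero. The target is commutative, so $\pi|_H$ factors through $H^{\rm ab}$ and is a retraction of $H$ onto $\langle h\rangle$. Let $N\lhd H$ be its kernel. Then:

$(*)$ For $f\in N$, the series $f-1$ has integer coefficients in $Z_1,\dots,Z_n$, and each of its monomials contains some $Z_i$ with $i\ge2$.

**Step 2: writing an element of the kernel.** The group $K$ is generated by $N$ and $x$, and $x^p=h$ normalizes $N$. So every $g\in K$ can be written as
$$g=(x^{a_1}f_1x^{-a_1})\cdots(x^{a_\ell}f_\ell\, x^{-a_\ell})\,x^b,\qquad f_s\in N,\quad 0\le a_s<p,\quad b\in\mathbb Z.$$
Take $\ell$ minimal, so that $f_s\ne1$ and $a_s\ne a_{s+1}$.

Suppose that $\mu(g)=1$. Applying $\pi$ gives $h^{b/p}=1$, so $b=0$. It remains to derive a contradiction from $\ell\ge1$.

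Write $\xi=h^{1/p}=1+W$. Then $W,Z_2,\dots,Z_n$ are coordinates. Since $Z_1=(1+W)^p-1$, the group $\mu(K)$ lies in
$$B=\mathbb Z\langle\langle W,Z_2,\dots,Z_n\rangle\rangle.$$
Put $y_s=\xi^{a_s}(f_s-1)\xi^{-a_s}\in B$. The equation $\mu(g)=1$ reads
$$(1+y_1)\cdots(1+y_\ell)=1.\tag{2}$$
Each $y_s$ is nonzero, so $y_1\cdots y_\ell\ne0$. Choose $e\ge1$ such that this product is nonzero modulo $p^e$. A bar will denote reduction of the coefficients of an element of $B$ modulo $p^e$.

**Step 3: isolating the term $y_1\cdots y_\ell$.** The idea is to replace $\xi$ by another $p$th root of $h$, and to mark each $f_s-1$ with an idempotent. Let
$$\Lambda=(\mathbb Z/p^e)\langle P,E\rangle/(P^p-1,\ E^2-E),$$
where $P$ and $E$ do not commute. This is a free $\mathbb Z/p^e$-module on the words in $P,E$ that contain neither $P^p$ nor $E^2$. Since $(P-1)^p\in p\Lambda$, we have $(P-1)^{pe}=0$.

Consider the ring $\Lambda\langle\langle W,Z_2,\dots,Z_n\rangle\rangle$, in which the variables commute with $\Lambda$. Define a map $\theta$ from $B$ to this ring by the substitution
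$$W\mapsto(P-1)+PW,\qquad Z_i\mapsto EZ_i\quad(i\ge2).$$
The substitution converges. Indeed, by the binomial theorem, every nonzero term of $\theta(W)^m$ has degree greater than $m-pe$. So a monomial of $B$ contributes to degree $d$ only if it has at most $d$ letters $Z_i$ and all its runs of $W$ are shorter than $d+pe$. There are finitely many such monomials. Thus $\theta$ is a ring homomorphism, continuous for the filtration by degree.

We have $\theta(\xi)=P\bar\xi$. Hence $\theta(h)=P^p\bar\xi^{\,p}=\bar h$, and so $\theta(Z_1)=\bar Z_1$. By $(*)$ and $E^2=E$, it follows that $\theta(f_s-1)=E(\bar f_s-1)$. Applying $\theta$ to (2) therefore gives
$$\bigl(1+P^{a_1}EP^{-a_1}\,\bar y_1\bigr)\cdots\bigl(1+P^{a_\ell}EP^{-a_\ell}\,\bar y_\ell\bigr)=1.$$

Expand the left side. The term that uses every $\bar y_s$ carries the word
$$P^{a_1}E\,P^{a_2-a_1}E\cdots P^{a_\ell-a_{\ell-1}}E\,P^{-a_\ell},$$
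with exponents read modulo $p$. Since $a_{s+1}\not\equiv a_s\pmod p$, this is a basis word of $\Lambda$ with $\ell$ letters $E$. Every other term, on either side, carries a basis word with fewer letters $E$. Comparing coefficients of this word gives $\bar y_1\cdots\bar y_\ell=0$, contrary to the choice of $e$. ∎

## 5. Proof of the Theorem

Write $Y=\varinjlim H_m$ as in Lemma 2, and identify $H_0$ with $F\le U$. By Lemma 3 and induction, this extends to compatible embeddings $H_m\to U$ for all $m$. Hence $Y$ embeds in $U$, and so $Y$ is residually torsion-free nilpotent. ∎

The embedding is explicit. Put $1+X_1,\dots,1+X_n$ in columns $0$ and $1$, and solve the relations $R_{i,j}$ outwards using the binomial series.
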